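\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\al}{\alpha}
\newcommand{\ta}{{\tilde\alpha}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\ep}{\hfill$\square$\medskip}

\begin{document}
\title{On zero crossings in several variables:\\ a counterexample to Marr's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marr's conjecture asserts that a rapidly decaying function on $\R^d$ is determined, up to a constant factor, by the zeros of the Laplacians of its Gaussian averages. Allen and Kon proved it for exponentially decaying functions on the line. We show that for this class it is false in the plane: there are two linearly independent functions of Gaussian decay for which the zero sets coincide at every scale. The same holds for $3\le d\le 16$ and for all even $d$, and in $\R^4$ both functions can be positive. On the other hand, for every $d\ge2$ the zeros determine the function up to finitely many parameters.
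\end{abstract}

\section{Introduction}

Let $\E=\E(\R^d)$ be the space of real functions $f$ such that $e^{a|x|}f\in L^1(\R^d)$ for some $a>0$. For $f\in\E$ and $t>0$, set
$$
G_t(x):=(2\pi t)^{-d/2}e^{-|x|^2/(2t)},\qquad u_f(x,t):=\Delta(G_t\ast f)(x).
$$
Up to normalization, $u_f$ is the wavelet transform of $f$ with the Ricker (Mexican hat) wavelet. If $f$ is viewed as an image, the set
$$
Z_t(f):=\{x\in\R^d: u_f(x,t)=0\}
$$
consists of its {\it edges} at the scale $\sqrt t$, in the sense of D.~Marr and E.~Hildreth \cite{MH}.

A theorem of B.~Logan \cite{Lo} says that a band-pass signal of less than one octave, which has no `free' zeros, is determined by its sign up to a factor. Marr \cite{Ma} suggested that, in a similar way, an image is determined by its edges at a sequence of scales. Uniqueness has been obtained under genericity assumptions \cite{YP}, \cite{CSO}, and when the gradient along the edges is also given \cite{HM}. Y.~Meyer \cite{Me} found periodic counterexamples, so some decay is needed. B.~Allen and M.~Kon \cite{AK} stated the conjecture for functions of sufficiently rapid decay. They showed that algebraic decay is not enough, and studied the following case.

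\begin{problem}[Marr's conjecture for exponential decay, \cite{AK}]
Let $t_j\to\infty$, and let $f,g\in\E(\R^d)$ be nonzero functions with $Z_{t_j}(f)=Z_{t_j}(g)$ for all $j$. Must $g$ be a constant multiple of $f$?
\end{problem}

\begin{theorem}[\cite{AK}]\label{t0}
For $d=1$ the answer is positive.
\end{theorem}

For $d\ge2$, and in particular for images, the result of \cite{AK} is conditional. It assumes that the sign changes of one function of the form $P(\partial)\Delta G_1$, with $P$ a homogeneous polynomial, never lie in the zero set of another one.

We prove that the answer in the plane is negative, and that the failure is always finite-dimensional. We begin with the second statement. Given $t_j\to\infty$ and $f\in\E$, consider the linear space
$$
V(f):=\{g\in\E: Z_{t_j}(f)\subset Z_{t_j}(g)\ \mbox{ for all } j\}.
$$
The Fourier transform of $f\in\E$ is real analytic, so a nonzero $f$ has a nonzero moment. Let ${\rm ord}(f)$ be the least order of such a moment.

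\begin{theorem}[Finite ambiguity]\label{t1}
Let $d\ge2$, $t_j\to\infty$, and $f\in\E(\R^d)$, $f\ne0$.

{\rm (i)} There is a number $n^*$, depending only on $d$ and ${\rm ord}(f)$, such that every $g\in V(f)$ is determined by its moments of order at most $n^*$. In particular, $\dim V(f)<\infty$.

{\rm (ii)} If $d=2$ and ${\rm ord}(f)=1$, then $\dim V(f)\le2$.
\end{theorem}

Our main result is

\begin{theorem}[Non-uniqueness]\label{t2}
Assume that $d$ is even or $3\le d\le15$, and let $a>0$.

{\rm (i)} There are linearly independent real analytic functions $f,g$ on $\R^d$ such that $|f(x)|+|g(x)|\le e^{-a|x|^2}$ and
\begin{equation}\label{main}
|u_g(x,t)-u_f(x,t)|\le \tfrac12|u_f(x,t)|,\qquad x\in\R^d,\ t>0.
\end{equation}
Hence $u_f$ and $u_g$ have the same sign everywhere, and $Z_t(f)=Z_t(g)$ for all $t>0$.

{\rm (ii)} If $d=4$ or $d=15$, then $f$ and $g$ can be chosen strictly positive.
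\end{theorem}

The planar example has ${\rm ord}(f)=1$, so the bound in Theorem \ref{t1} (ii) is attained. This example changes sign. Adding a constant background to $f$ and $g$ makes them positive and does not move the edges.

Two cases are not covered by Theorem \ref{t2}: odd $d\ge17$, and classes of functions that decay faster than every Gaussian, such as compactly supported functions. There we prove only Theorem \ref{t1}.

Our approach comes from the work of A.~Ulanovskii and I.~Zlotnikov \cite{UZ} on extreme and exposed points in Paley--Wiener spaces with a spectral gap. They ask when a space contains a function $g$ for which $g/f$ is nonconstant and either real and bounded, or nonnegative. Their main observation is that a spectral gap forces so many sign changes that few zeros of $f$ remain available as poles of $g/f$. We apply this to the Hermite spectrum in place of the Fourier spectrum. At large scales $u_f$ is described by a polynomial whose Hermite spectrum is a single point, and then no zeros at all remain available (Corollary \ref{c1}). The quotient of two such polynomials with the same edges is therefore a polynomial. This leads to Theorem \ref{t1}, and it shows where a counterexample has to be sought. In the plane the relevant pair is
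\begin{equation}\label{pair}
\begin{split}
\partial_1\Delta G_1&=-x_1(|x|^2-4)\,G_1,\\
\partial_1\partial_2\Delta^2G_1&=x_1x_2(|x|^2-4)(|x|^2-12)\,G_1 .
\end{split}
\end{equation}

Formulas (\ref{pair}) show that the assumption made in \cite{AK} is false. They do not yet give a counterexample: the quotient $x_2(|x|^2-12)$ is unbounded in both directions, so adding a nonzero multiple of the second function to the first creates new edges. Most of the proof of Theorem \ref{t2} consists in deforming the two functions together, so that they keep a common circle of zeros at every scale while the quotient becomes bounded.

We write $X\asymp Y$ if $cY\le X\le CY$ with positive constants $c,C$.

\section{Finite ambiguity: Proof of Theorem \ref{t1}}

\subsection{Auxiliary results}

Write $G:=G_1$. Let $\Hh_n$ be the space of polynomials $H$ such that $HG=P(\partial)G$ for some real homogeneous polynomial $P$ of degree $n$. A nonzero $H\in\Hh_n$ has degree $n$. Integration by parts shows that it is orthogonal in $L^2(G\,dx)$ to all polynomials of lower degree.

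Let $L_n^\al$ be the Laguerre polynomials. For a homogeneous harmonic polynomial $Y$ of degree $\ell$ one has the classical formula
\begin{equation}\label{hecke}
Y(\partial)\Delta^jG=(-1)^{\ell+j}2^jj!\;Y(x)L_j^{\ell+d/2-1}(|x|^2/2)\,G .
\end{equation}

For $f\in\E$ with ${\rm ord}(f)=n$, define a nonzero polynomial $H_f\in\Hh_{n+2}$ by
$$
H_fG=P(\partial)\Delta G,\qquad P(\xi):=\frac{(-1)^n}{n!}\int(\xi\cdot y)^nf(y)\,dy .
$$
We say that a function {\it changes sign at} $x$ if it takes both signs in every neighborhood of $x$. The next lemma is the first step of the method of \cite{AK}.

\begin{lemma}\label{l1}
If $g\in V(f)$, $g\neq0$, then $H_g$ vanishes at every point where $H_f$ changes sign.
\end{lemma}

\pf By Taylor's formula, uniformly in $x$,
$$
t^{(d+n+2)/2}u_f(\sqrt t\,x,t)=t^{n/2}\int(\Delta G)(x-y/\sqrt t)f(y)\,dy\to H_f(x)G(x),\quad t\to\infty .
$$
So if $H_f$ changes sign at $x$, there are points $x_j\to x$ with $\sqrt{t_j}\,x_j\in Z_{t_j}(f)\subset Z_{t_j}(g)$. The same limit relation for $g$ gives $H_g(x)=0$. \ep

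\subsection{Sign changes of polynomials with spectral gap}

The following is a polynomial counterpart of Proposition 1 in \cite{UZ}. For harmonic polynomials, arguments of this kind go back to M.~Brelot and G.~Choquet \cite{BC}; see also the division lemma in \cite{LM}.

\begin{proposition}\label{p1}
Let $H$ be a nonzero real polynomial, orthogonal in $L^2(G\,dx)$ to all polynomials of degree less than $n$. Then $H=SB$, where $S,B$ are polynomials, $B\ge0$, $\deg B\le\deg H-n$, and $S$ divides every real polynomial that vanishes at all sign changes of $H$.
\end{proposition}

\pf Let $S$ be the product of the distinct real irreducible factors of $H$ that take both signs and have odd multiplicity. With a suitable sign of $S$ we have $B:=H/S\ge0$. Then $\int HS\,G=\int S^2B\,G>0$, and so $\deg S\ge n$.

Let $K$ vanish at the sign changes of $H$, and let $p$ be an irreducible factor of $S$. Write $H=p^{2r+1}H_1$ with $p\nmid H_1$, and choose $j$ with $\partial_jp\not\equiv0$. If $p(x)=0$ and $H_1(x)\partial_jp(x)\ne0$, then $H$ changes sign at $x$. Therefore $KH_1\partial_jp$ vanishes at all real zeros of $p$. An irreducible real polynomial that takes both signs divides every polynomial vanishing at its real zeros (\cite{BCR}, Theorem 4.5.1). Hence $p$ divides $K$. \ep

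For $H=H_f$ the factor $B$ is constant. Together with Lemma \ref{l1}, this gives

\begin{corollary}\label{c1}
If $g\in V(f)$, $g\ne0$, then $H_g/H_f$ is a polynomial.
\end{corollary}

\subsection{Common zeros of Laguerre polynomials}

By (\ref{hecke}), every nonzero $H\in\Hh_n$ has a unique expansion
\begin{equation}\label{exp}
H(x)=\sum_{r\le j\le n/2}Y_{n-2j}(x)\,L_j^{n-2j+d/2-1}(|x|^2/2),\qquad Y_{n-2r}\ne0,
\end{equation}
where $Y_\ell$ is harmonic and homogeneous of degree $\ell$. Set $L[H]:=L_r^{n-2r+d/2-1}$. For $H=H_f$ we have $r\ge1$, because of the factor $\Delta$ in the definition of $H_f$.

\begin{lemma}\label{l2}
Let $d\ge2$, and let $H\in\Hh_n$, $K\in\Hh_m$ be nonzero. If $H$ divides $K$, then every zero of $L[H]$ is a zero of $L[K]$.
\end{lemma}

\pf Let $Y,Y^*$ be the harmonic polynomials of highest degree in the expansions (\ref{exp}) of $H$ and $K$. The polynomial $x\cdot x$ is irreducible over $\R$, has no repeated factor over $\Cc$, and divides no nonzero harmonic polynomial. So there is $\theta\in\Cc^d$ with $\theta\cdot\theta=0$, $\theta\cdot\bar\theta=1$ and $Y(\theta)Y^*(\theta)\ne0$. The point $x=R\theta+s\bar\theta/R$ satisfies $x\cdot x=2s$. Hence
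$$
R^{-\deg Y}H(R\theta+s\bar\theta/R)\to Y(\theta)L[H](s),\qquad R\to\infty,
$$
locally uniformly in $s\in\Cc$, and similarly for $K$. It remains to apply Hurwitz's theorem. \ep

\begin{lemma}\label{l3}
For every $s>0$ there are only finitely many pairs $(n,\al)$ such that $n\ge1$ and $2\al\ge0$ are integers and $L_n^\al(s)=0$.
\end{lemma}

A related divisibility theorem, with an application to the zeros of Wigner functions, is proved in \cite{ACDP}.

\medskip
\pf Let $L_n^\al(s)=0$, and set $a:=2n$, $b:=2n+2\al$. Then
\begin{equation}\label{lag}
0=(-2)^nn!\,L_n^\al(s)=\sum_{j=0}^n(-1)^j\binom nj\,b(b-2)\cdots(b-2j+2)\,(2s)^{n-j}.
\end{equation}
So $2s$ is an algebraic integer. Let $p$ be an odd prime dividing $ab$. Then $p$ divides all coefficients in (\ref{lag}) with $j\ge1$. This is clear if $p\mid b$. If $p\mid n$, then $p$ divides $\binom nj$ for $1\le j<p$, and it divides $b(b-2)\cdots(b-2j+2)$ for $j\ge p$. Thus $(2s)^n/p$ is an algebraic integer, and $p$ divides the norm of $2s$. We conclude that the prime factors of $a$ and $b$ are bounded in terms of $s$.

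The least zero of $L_n^\al$ exceeds $j_{\al,1}^2/(4n+2\al+2)$, where $j_{\al,1}>\al$ is the first positive zero of the Bessel function $J_\al$ (\cite{Sz}, Theorem 6.31.3). Hence
\begin{equation}\label{size}
\al^2<s(4n+2\al+2),
\end{equation}
and so $b-a\le 2\sqrt{3sb}$. By a theorem of R.~Tijdeman \cite{Ti}, integers $3\le a<b$ with bounded prime factors satisfy $b-a>a/(\log a)^C$, where $C$ depends only on the bound. This leaves finitely many pairs with $\al>0$. Finally, $L_n^0$ is irreducible over the rationals (I.~Schur \cite{Sc}), so for $\al=0$ the number $n$ is the degree of $s$. \ep

\subsection{Proof of part (i)}

Once $d$ and ${\rm ord}(f)$ are given, there are finitely many possibilities for $L[H_f]$, and each has a positive zero. By Corollary \ref{c1} and Lemmas \ref{l2} and \ref{l3}, for nonzero $g\in V(f)$ the polynomial $L[H_g]=L_n^\al$ belongs to a finite list. Since
$$
{\rm ord}(g)+2=\deg H_g=2n+\al+1-d/2,
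$$
we get ${\rm ord}(g)\le n^*$. So an element of the linear space $V(f)$ whose moments of order at most $n^*$ vanish is zero.

\subsection{Proof of part (ii)}

Here $H_f=Y_1(x)L_1^1(|x|^2/2)$ and $L_1^1(s)=2-s$. Let $L_n^\al(2)=0$ with an integer $\al\ge0$. By the proof of Lemma \ref{l3}, $\al>0$ and both $n$ and $n+\al$ are powers of $2$. By (\ref{size}), $(n,\al)$ is one of
$$
(1,1),\quad(2,2),\quad(1,3),\quad(2,6),\quad(4,4),\quad(8,8).
$$
For the last four pairs the integer $(-1)^nn!\,L_n^\al(2)$ is, respectively, $-2$, $28$, $96$, and a number congruent to $2$ modulo $5$. So only the first two pairs occur.

Let $g\in V(f)$, $g\ne0$. If $L[H_g]=L_1^1$, then ${\rm ord}(g)=1$ and $H_g$ is a constant multiple of $H_f$. Otherwise ${\rm ord}(g)=4$ and $H_g=Y_2L_2^2+cL_3^0$. Since $H_f$ divides $H_g$, we have $c=0$ and $Y_1\mid Y_2$. This determines $H_g$ up to a factor. Thus one linear condition on $g\in V(f)$ excludes order $1$, and one more excludes order $4$. Hence $\dim V(f)\le2$.

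\section{Non-uniqueness: Proof of Theorem \ref{t2}}

\subsection{Choice of parameters}

Lemma \ref{l2} tells us to start from two Laguerre polynomials with a common zero. We use one of the following sets of parameters:
\begin{align}
&k=s^2-s,&&\al=k-1,&&\ta=s^2-2,&&N=2\quad(s=2,4,6,\dots);\label{par1}\\
&k=15/2,&&\al=13/2,&&\ta=21/2,&&N=3.\label{par2}
\end{align}
In both cases $\al\ge1$, and $k$ is the zero of $L_1^\al$ and the least zero of $L_N^\ta$. Indeed, the zeros of $L_2^{s^2-2}$ are $s^2\pm s$, and by (\ref{lag})
$$
-48\,L_3^{21/2}(y/2)=(y-15)(y^2-66y+1035).
$$
For the plane and for $\R^4$, only $k=2$, $\al=1$, $\ta=N=2$ is needed.

Under the assumptions of Theorem \ref{t2} we can choose the parameters so that $\ell:=k-d/2$ is a nonnegative integer, with $\ell=1$ for $d=2$, and $\ell=0$ for $d=4$ and $d=15$. We need homogeneous harmonic polynomials $Y$ and $\tilde Y$ with
$$
\tilde Y=YQ,\qquad \deg Y=\ell,\qquad \deg Q=r:=\ta-\al .
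$$
For $d=2$ take $Y=x_1$, $Q=x_2$. For $d\ge3$ take
$$
Y={\rm Re}\,(x_1+ix_2)^\ell,\qquad Q=\sum_{0\le j\le r/2}c_j(x_1^2+x_2^2)^jx_3^{r-2j},
$$
where $c_0=1$ and $4(j+1)(j+1+\ell)c_{j+1}=-(r-2j)(r-2j-1)c_j$.

Set $D_\al:=\rho\,\partial_\rho^2+(\al+1)\partial_\rho$. With $\rho=|x|^2/2$ we have
\begin{equation}\label{rad}
\Delta\big(Y(x)h(\rho)\big)=2Y\,D_\al h,\qquad \Delta\big(\tilde Y(x)h(\rho)\big)=2\tilde Y\,D_\ta h .
\end{equation}

\subsection{Reduction to radial solutions}

The next statement is proved in Sec. 4.

\begin{proposition}\label{p2}
Let the parameters be as in {\rm(\ref{par1})} or {\rm(\ref{par2})}. There are smooth real solutions of
$$
w_t=D_\al w,\qquad \tilde w_t=D_\ta\tilde w,\qquad \rho\ge0,\ t\ge3,
$$
entire in $\rho$, with $\tilde w(\cdot,3)\not\equiv0$ and with the following properties.

{\rm (a)} $w(\gamma(t),t)=\tilde w(\gamma(t),t)=0$ for a continuous function $\gamma(t)>0$.

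{\rm (b)} $|w(\rho,t)|+|\tilde w(\rho,t)|\le Ce^{-\rho/(3t)}$.

{\rm (c)} $\int_0^\infty w(\rho,3)\rho^\al d\rho=\int_0^\infty\tilde w(\rho,3)\rho^\ta d\rho=0$.

{\rm (d)} The function $w(\cdot,3)$ has only one zero on $[0,\infty)$, and this zero is simple. For some $\kappa>0$ and all large $\rho$,
$$
\rho^{\al/2}w(\rho,3)\asymp\rho^{-11/4}e^{-\kappa\rho},\qquad \rho^{\ta/2}|\tilde w(\rho,3)|\le C\rho^{-11/4}e^{-\kappa\rho}.
$$
\end{proposition}

\noindent{\bf Proof of Theorem \ref{t2}}. By (\ref{rad}), the functions
$$
u(x,t):=Y(x)w(|x|^2/2,t),\qquad \tilde u(x,t):=\tilde Y(x)\tilde w(|x|^2/2,t)
$$
solve the heat equation $u_t=\Delta u/2$. By (a) and (d), there is $C_0$ such that
\begin{equation}\label{dom}
|\tilde u(x,t)|\le C_0|u(x,t)|,\qquad x\in\R^d,
\end{equation}
holds for $t=3$. Consider the sets
$$
O_\pm:=\{(x,t):t\ge3,\ \pm Y(x)(|x|^2/2-\gamma(t))>0\}.
$$
On $O_+$, the two solutions $C_0u+\tilde u$ and $C_0u-\tilde u$ are nonnegative at $t=3$. They vanish on the lateral boundary by (a). By (b), they tend to zero as $|x|\to\infty$, uniformly for bounded $t$. By the maximum principle they are nonnegative on $O_+$. The same applies on $O_-$ with $-u$ in place of $u$. Outside $O_+\cup O_-$ both $u$ and $\tilde u$ vanish. So (\ref{dom}) holds for all $t\ge3$.

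Set
$$
h(\rho):=\frac12\int_\rho^\infty s^{-\al-1}\int_s^\infty w(y,3)y^\al\,dy\,ds,
$$
and define $\tilde h$ in the same way from $\tilde w$ and $\ta$. Then $2D_\al h=w(\cdot,3)$. By (c), we have $h'(\rho)=\frac12\int_0^1w(s\rho,3)s^\al ds$, so $h$ is entire. The same holds for $\tilde h$. By (c) and (d), the inner integral in the definition of $h$ is positive, so $h>0$ on $[0,\infty)$. Moreover, for large $\rho$,
$$
\rho^{\al/2}h(\rho)\asymp\rho^{-15/4}e^{-\kappa\rho},\qquad\rho^{\ta/2}|\tilde h(\rho)|\le C\rho^{-15/4}e^{-\kappa\rho}.
$$

Put $f:=Yh(|x|^2/2)$ and $\tilde f:=\tilde Y\tilde h(|x|^2/2)$. These functions have Gaussian decay, and $|\tilde f|\le C_1|f|$. They are nonzero and orthogonal on every sphere centered at the origin, hence linearly independent. We have $\Delta f=u(\cdot,3)$ and $\Delta\tilde f=\tilde u(\cdot,3)$. By uniqueness of bounded solutions of the heat equation,
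$$
u_f(x,t)=u(x,t+3),\qquad u_{\tilde f}(x,t)=\tilde u(x,t+3).
$$
Let $g:=f+\delta\tilde f$, where $\delta:=1/(2C_0+2C_1)$. Then (\ref{main}) follows from (\ref{dom}). If $\ell=0$, then $f>0$ and $g\ge f/2>0$. A dilation and multiplication by a small constant give the required bound $e^{-a|x|^2}$. \ep

For $d=2$ we have $f=x_1h(|x|^2/2)$ with $h>0$, and so ${\rm ord}(f)=1$, as stated in the Introduction.

\section{Radial solutions with a common zero: Proof of Proposition \ref{p2}}

A classical change of variables (the Appell, or lens, transformation) turns the heat equation with a moving zero into an equation on the fixed interval $0\le y\le k$ with a potential $q(z)y$, where $z$ is a new time. We solve this equation in power series in $z$, for $\al$ and for $\ta$, with the same $q$. Small divisors appear, but at different powers of $z$ in the two problems, and the coefficients of $q$ are used to remove them. One parameter stays free at each small divisor. We choose these parameters so as to produce the lower bound in (d).

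The construction depends on a small $\eps>0$. Until $\eps$ is fixed in Sec. 4.6, {\it all constants are independent of $\eps$}. Every object defined for $\al$ has a counterpart for $\ta$, which is marked by a tilde.

\subsection{Auxiliary results}

We identify a power series $a(z)=\sum_{m\ge0}a_mz^m$ with its sequence of coefficients, and write $\ast$ for convolution. For $b\in\R$ let $\Aa_b$ be the Banach space with the norm
$$
\|a\|_b:=\sup_{j\ge1}\ j^b\sum_{(j-1)^2\le m<j^2}|a_m| .
$$
We call $[(j-1)^2,j^2)$ the $j$-th block. Multiplication by $z$ is bounded on $\Aa_b$, and multiplying $a_m$ by $(m+1)^{-r}$ maps $\Aa_b$ boundedly to $\Aa_{b+2r}$. If $\D$ is the unit disk, then $\Aa_6\subset C^2(\overline\D)$ and $\Aa_8\subset C^3(\overline\D)$.

For $b>1$ we have $\sum|a_m|\le C\|a\|_b$ and
\begin{equation}\label{alg}
\|a\ast a'\|_b\le C\|a\|_b\|a'\|_b .
\end{equation}
Indeed, in a product $a_la'_{m-l}$ one of the indices, say $l$, is at most $m/2$. When $l$ is fixed and $m\ge2l$ runs over the $j$-th block, $m-l$ stays in a bounded number of blocks, with numbers $\asymp j$. Summing over $l$ gives (\ref{alg}).

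\medskip
Next, consider the operator
$$
\Ll:=-D_\al+y/4\quad\mbox{in}\quad L^2((0,k),y^\al dy),
$$
where $D_\al$ now acts in $y$, with regularity at $0$ and the Dirichlet condition at $k$. In the variable $2\sqrt y$ it is the radial part of a Schr\"odinger operator with a quadratic potential on a ball in $\R^{2\al+2}$. Let $\la_1<\la_2<\dots$ be its eigenvalues and $e_j$ its normalized eigenfunctions, $e_j(0)>0$. By the choice of $k$, the functions $e_1$ and $\tilde e_1$ are multiples of $e^{-y/2}L_1^\al(y)$ and $e^{-y/2}L_N^\ta(y)$, and
$$
\la_1=1+(\al+1)/2,\qquad\tilde\la_1=N+(\ta+1)/2 .
$$
Since $0\le y/4\le k/4$, the min-max principle and McMahon's expansion of the zeros of $J_\al$ give
\begin{equation}\label{ev}
\la_j=\frac{\pi^2(j+\al/2-1/4)^2-\al^2+1/4}{4k}+r_j+o(1),\qquad 0\le r_j\le \frac k4 .
\end{equation}
In particular, $|\la_j-\la_l|\asymp|j^2-l^2|$.

For large $\la$, the regular solution of $\Ll e=\la e$ with $e(0)=1$ differs from $\Gamma(\al+1)(\la y)^{-\al/2}J_\al(2\sqrt{\la y})$ by $O(\la^{-1/2}(1+\la y)^{-\al/2-1/4})$ on $[0,k]$, and the derivative of the difference at $k$ is $O(\la^{-\al/2-1/4})$; see \cite{KST}, Lemma 2.2. With the asymptotics of $J_\al$, this yields
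\begin{equation}\label{ef}
e_j(0)\asymp j^{\al+1/2},\qquad|e_j'(k)|\asymp j,\qquad|e_j(y)|\le C\min(j,y^{-1/2})^{\al+1/2}.
\end{equation}
For a function $g$ on $(0,k)$ set $\|g\|:=\sup_jj^3|\langle g,e_j\rangle|$.

\begin{lemma}\label{l4}
We have $|\langle ye_1,e_j\rangle|\asymp j^{-3}$ and $\|yg\|\le C\|g\|$.
\end{lemma}

The same rate $j^{-3}$ plays a similar role in the bilinear control of Schr\"odinger equations, see \cite{BL}.

\medskip
\pf Let $B:=2y\partial_y+\al+1$. Then $[\Ll,y]=-B$ and $[\Ll,B]=2\Ll-y$. For smooth $g$, Green's formula reads
$$
\langle\Ll g,e_l\rangle=\la_l\langle g,e_l\rangle+k^{\al+1}g(k)e_l'(k).
$$
Let $j\ne l$ and $X:=\langle ye_j,e_l\rangle$. Taking $g=ye_j$, we get $\langle Be_j,e_l\rangle=(\la_j-\la_l)X$. Taking $g=Be_j$, we then get
$$
\big((\la_j-\la_l)^2-1\big)X=2k^{\al+2}e_j'(k)e_l'(k).
$$
The right-hand side is not zero, so (\ref{ev}) and (\ref{ef}) give $|X|\asymp jl/(j^2-l^2)^2$. This proves the first claim. The second follows from $0<\langle ye_j,e_j\rangle\le k$ and
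$$
\sum_{l\ne j}\frac1{l^3}\,\frac{jl}{(j^2-l^2)^2}\le\frac1j\sum_{l\ne j}\frac1{l^2(j-l)^2}\le\frac C{j^3}.
$$
\ep

Set $\mu_j:=\la_j-\la_1$, and let $m_j$ be an integer nearest to $\mu_j$.

\begin{lemma}\label{l5}
There is $M\ge2$ such that those of the numbers $m_1,m_2,\dots$, $\tilde m_1,\tilde m_2,\dots$ which are at least $M$ are pairwise distinct.
\end{lemma}

\pf By (\ref{ev}), the gaps in each of the two sequences tend to infinity. In case (\ref{par1}) the number $\ta-\al=s-1$ is odd, so $|\mu_j-\tilde\mu_l|\to\infty$ as $j,l\to\infty$. In case (\ref{par2}) the same holds for $l\ne j-2$, while
$$
\liminf_{j\to\infty}(\mu_j-\tilde\mu_{j-2})\ge\frac{\ta^2-\al^2}{4k}-\frac k4+\tilde\la_1-\la_1=\frac{34}{15}-\frac{15}8+4>1 .
$$
\ep

\subsection{Construction of the potential}

We construct real numbers $q_m$ and real functions $\Phi_m,\tilde\Phi_m$, vanishing at $k$, such that for all $m\ge0$
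\begin{equation}\label{sys}
(m+\la_1-\Ll)\Phi_m=y\sum_{l=1}^mq_l\Phi_{m-l},\qquad(m+\tilde\la_1-\tilde\Ll)\tilde\Phi_m=y\sum_{l=1}^mq_l\tilde\Phi_{m-l}.
\end{equation}
Put $q_0:=0$, $\Phi_0:=e_1/e_1(0)$, $\tilde\Phi_0:=\tilde e_1/\tilde e_1(0)$. For $0<m<M$ let $q_m,\Phi_m,\tilde\Phi_m$ be zero. For $m\ge M$ we proceed by induction. Set
$$
U_m:=y\sum_{0<l<m}q_l\Phi_{m-l},\qquad
S_me_j:=\begin{cases}e_j/(m-\mu_j),& m_j\ne m,\\ 0,& m_j=m.\end{cases}
$$
The diagonal operator $S_m$ satisfies $\|S_mg\|\le2\|g\|$. By Lemma \ref{l5}, we may define
$$
q_m:=\begin{cases}
\big(\eps j^{-5}(m-\mu_j)-\langle U_m,e_j\rangle\big)\big/\langle y\Phi_0,e_j\rangle,& m=m_j,\\[2pt]
-\langle\tilde U_m,\tilde e_j\rangle\big/\langle y\tilde\Phi_0,\tilde e_j\rangle,& m=\tilde m_j,\\[2pt]
0&\mbox{otherwise},
\end{cases}
$$
where in the second line the scalar product has the weight $y^\ta$. Finally, set
$$
\Phi_m^\circ:=S_m(U_m+q_my\Phi_0),\qquad\tilde\Phi_m:=\tilde S_m(\tilde U_m+q_my\tilde\Phi_0),
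$$
$$
\Phi_m:=\Phi_m^\circ+\eps j^{-5}e_j\ \mbox{ if } m=m_j,\qquad\Phi_m:=\Phi_m^\circ\ \mbox{ otherwise}.
$$
Taking scalar products with the eigenfunctions, we see that $\Phi_m,\tilde\Phi_m$ lie in the domains of $\Ll,\tilde\Ll$ and satisfy (\ref{sys}). By elliptic regularity in the ball, they are smooth on $[0,k]$ and vanish at $k$.

Let $p_m:=j^{-2}$ if $m=m_j\ge M$, and $p_m:=0$ otherwise. Then $p\in\Aa_2$. Set
$$
v_0:=0,\qquad v_m:=|q_m|+\|\Phi_m\|+\|\tilde\Phi_m\|,\quad m\ge1 .
$$
Lemma \ref{l4} gives $\|U_m\|+\|\tilde U_m\|\le C(v\ast v)_m$, and then
$$
v_m\le C\eps p_m+C(v\ast v)_m .
$$
Let $V_n$ be the $\Aa_2$-norm of the sequence $v$ cut off after the $n$-th term. By (\ref{alg}), $V_n\le C\eps+CV_{n-1}^2$. For small $\eps$, induction gives $V_n\le2C\eps$ for all $n$. Thus
\begin{equation}\label{small}
\|q\|_2\le\|v\|_2\le C\eps .
\end{equation}

\subsection{Values at the origin}

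Set $b:=9/2-\al$, $\tilde b:=9/2-\ta$, and
$$
\varphi(z):=\sum_{m\ge0}\Phi_m(0)z^m,\qquad\Pi(z):=\sum_{j:\,m_j\ge M}j^{-5}e_j(0)z^{m_j}.
$$
Note that $b\le7/2$. By (\ref{ef}), the coefficient of $z^{m_j}$ in $\Pi$ is positive and $\asymp j^{-b}$.

\begin{lemma}\label{l6}
We have $\tilde\varphi\in\Aa_{\tilde b}$ and
$$
\varphi=1+\eps\Pi+\varphi_1+\varphi_2,\qquad\|\varphi_1\|_b\le C\eps^2,\quad\|\varphi_2\|_{b+1/2}\le C\eps .
$$
\end{lemma}

\pf 1. Let $y_m:=\delta/(m+1)$ and $\sigma_m:=(m+1)^{\al/2-5/4}$, where $\delta>0$ is a small constant. For smooth $g$ we have $g'(y)=y^{-\al-1}\int_0^ys^\al D_\al g(s)\,ds$. So the oscillation of $g$ on $[0,y_m]$ is at most $y_m\max_{[0,y_m]}|D_\al g|$. If $\delta$ is small enough, it follows that
\begin{equation}\label{loc}
\max_{[0,y_m]}|g|\le2|g(y_m)|+2y_m\max_{[0,y_m]}|(m+\la_1-\Ll)g| .
\end{equation}

2. We claim that for $m\ge M$
\begin{equation}\label{res}
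|(S_mg)(y_m)|\le\begin{cases}C\sigma_mm^{-1/4}\|g\|,& m\in\{m_j\},\\ C\sigma_m\|g\|&\mbox{otherwise}.\end{cases}
\end{equation}
By (\ref{ef}), the left-hand side is at most
$$
C\|g\|\sum_{j:\,m_j\ne m}\frac{\min(j,\sqrt m)^{\al+1/2}}{j^3|m-\mu_j|}.
$$
Let $\mu_n$ be nearest to $m$, with $m_n=m$ if $m\in\{m_j\}$. Then $n\asymp\sqrt m$ and $\sigma_m\asymp n^{\al-5/2}$. The term $j=n$ is absent if $m\in\{m_j\}$, and is $O(n^{\al-5/2})$ otherwise. For $j\ne n$ we have $|m-\mu_j|\ge|\mu_n-\mu_j|/2\ge c|n^2-j^2|$. Since $\al\ge1$, the terms with $j<n/2$ give $O(n^{-2}\sum_{j<n}j^{\al-5/2})=O(n^{\al-3})$. The remaining terms give $O(n^{\al-7/2}\log(n+1))$. This proves (\ref{res}).

3. Put $\nu_m:=\sigma_m^{-1}\max_{[0,y_m]}|\Phi_m|$. For $1\le l\le m$ we have $y_m\le y_{m-l}$ and $\sigma_{m-l}\le(m+1)\sigma_m$. So on $[0,y_m]$ the right-hand side of the first equation in (\ref{sys}) is at most $\sigma_m(v\ast\nu)_m$ in modulus. Now (\ref{ef}), (\ref{loc}) and (\ref{res}) give
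$$
\nu_m\le C\big(\eps p_m+v_m+(v\ast v)_m+(v\ast\nu)_m\big),\qquad m\ge1 .
$$
By (\ref{alg}), (\ref{small}) and the cut-off argument above, $\|\nu\|_2\le C$. The same reasoning applies to $\tilde\Phi_m$, and shows that $\tilde\varphi\in\Aa_{\tilde b}$.

4. Apply (\ref{loc}) to $\Phi_m^\circ$. For $m=m_j$ its equation contains the additional term $-\eps j^{-5}(m-\mu_j)e_j$, which is $O(\eps p_m\sigma_m)$. For $m\notin\{m_j\}$ we have $|q_m|\le C(v\ast v)_m$. Hence, in both cases, (\ref{res}) gives
$$
|\Phi_m^\circ(0)|\le C\sigma_m(v\ast v)_m+C\sigma_mm^{-1/4}\big(v_m+(v\ast\nu)_m+\eps p_m\big).
$$
The first term is $O(\eps^2)$ in $\Aa_b$, and the second is $O(\eps)$ in $\Aa_{b+1/2}$. \ep

\subsection{Change of variables}

Let $\eta$ be the solution of
$$
z^2\eta''=q\eta,\qquad\eta(0)=1,\quad\eta'(0)=1/2,
$$
so that $m(m-1)\eta_m=(q\ast\eta)_m$. Division by $m(m-1)$ maps $\Aa_2$ to $\Aa_6$. So by (\ref{alg}) and (\ref{small}), $\eta=1+z/2+O(\eps)$ in $\Aa_6$. By the binomial series, $\eta^r=(1+z/2)^r+O(\eps)$ in $\Aa_6$ for every fixed real $r$. Hence
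\begin{equation}\label{T}
T(z):=\int_0^z\eta^{-2}(\zeta)\,d\zeta=\frac{2z}{2+z}+O(\eps)\quad\mbox{in }\Aa_8 .
\end{equation}
The function $2z/(2+z)$ is bi-Lipschitz on $\overline\D$, and it maps $\D$ onto the disk $|\tau+2/3|<4/3$. So for small $\eps$ the map $T$ is injective on $\overline\D$, and $\Omega:=T(\D)$ contains the disk $|\tau+2/3|\le7/6$.

Define holomorphic functions $A,\tilde A$ on $\Omega$ by
$$
A(T(z)):=z\,\eta^{\al+1}(z)\varphi(z),\qquad\tilde A(T(z)):=z^N\eta^{\ta+1}(z)\tilde\varphi(z),
$$
and set
\begin{equation}\label{F}
F(\rho,\tau):=\sum_{n\ge0}\frac{A^{(n)}(\tau)}{n!}\,\frac{\rho^n}{(\al+1)(\al+2)\cdots(\al+n)} .
\end{equation}
Then $F$ is holomorphic on $\Cc\times\Omega$, real for real arguments, and $F_\tau=D_\al F$. The same holds for $\tilde F$, with $\ta$.

\begin{lemma}\label{l7}
For every $z\in\D$, both $F$ and $\tilde F$ vanish at $(-kz/\eta^2(z),\,T(z))$.
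\end{lemma}

\pf Let $\beta:=1/2-z\eta'/\eta$, and define $\Psi$ by
\begin{equation}\label{lens}
W(y,z):=F(-yz/\eta^2,T(z))=z\,\eta^{\al+1}e^{\beta y}\,\Psi(y,z).
\end{equation}
The equation for $F$ becomes $zW_z=2\beta yW_y-D_\al W$. In terms of $\Psi$ this is
$$
z\Psi_z+\la_1\Psi=-D_\al\Psi+(\beta^2-z\beta')\,y\Psi .
$$
Here $\beta^2-z\beta'=1/4+z^2\eta''/\eta=1/4+q$. The function $\Psi$ has at most a pole at $z=0$. Its Laurent coefficients $\Psi_m(y)$ are entire and satisfy the same recursion as in (\ref{sys}). Also, $\Psi(0,z)=\varphi(z)$. A solution of $(m+\la_1-\Ll)g=0$ that is regular at $0$ and vanishes there is zero. By induction, $\Psi_m=0$ for $m<0$, and $\Psi_m=\Phi_m$ on $[0,k]$ for $m\ge0$. Hence $\Psi(k,z)=0$. For $\tilde F$ the proof is the same, with the factor $z^N\eta^{\ta+1}$ in (\ref{lens}). \ep

\subsection{Taylor coefficients at $\tau=-1/3$}

Set $\omega:=T+1/3$ and $R:=\omega(1)=1+O(\eps)$. For a function $\chi$ holomorphic in $\D$, let $[\chi]_n$ be the $n$-th Taylor coefficient of $(\eta^{\al+1}\chi)\circ T^{-1}$ at the point $-1/3$.

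\begin{lemma}\label{l8}
{\rm (i)} For every $s\le4$ there is $C$ such that
$$
|[\chi]_n|\le C\|\chi\|_s\,R^{-n}(n+1)^{-(s+1)/2},\qquad n\ge0 .
$$
The same is true with $\ta$ in place of $\al$.

{\rm (ii)} There are $c>0$ and $n_0$ such that $[z\Pi]_n\ge cR^{-n}n^{-(b+1)/2}$ for $n\ge n_0$.
\end{lemma}

\pf 1. The only zero of $\omega$ in $\overline\D$ is close to $-2/7$. This proves (i) for $n=0$. For $n\ge1$, Cauchy's formula gives $R^n[\chi]_n=\sum_m\chi_mK_n(m)$, where
$$
K_n(m):=\frac{R^n}{2\pi i}\int_{|z|=1/2}\frac{z^m\eta^{\al+1}\omega'}{\omega^{n+1}}\,dz
=\frac1{2\pi}\int_{-\pi}^\pi E(\theta)e^{im\theta-n\psi(\theta)}d\theta .
$$
Here $E:=z\eta^{\al+1}\omega'/\omega$ and $\psi:=\log(\omega/R)$ are taken at $z=e^{i\theta}$, and $\psi(0)=0$. The numbers $K_n(m)$ are real. The functions $E$ and $\psi'$ are periodic and bounded in $C^2$. Also, $E(0)\asymp1$ and $|\psi'|\asymp1$.

For $\eps=0$ we have $\omega=(7z+2)/(3z+6)$, so that $\psi'(0)=4i/9$ and
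$$
|\omega(e^{i\theta})|^2=1+\frac{8(1-\cos\theta)}{9(5+4\cos\theta)} .
$$
By (\ref{T}) and the symmetry $\psi(-\theta)=\overline{\psi(\theta)}$, for small $\eps$ and $|\theta|\le\pi$ we get
\begin{equation}\label{phase}
{\rm Re}\,\psi(\theta)\ge c\theta^2,\qquad\psi(\theta)=i\psi_1\theta+\psi_2\theta^2/2+O(|\theta|^3),
\end{equation}
where $\psi_1,\psi_2$ are real and $\psi_1\asymp\psi_2\asymp1$.

2. We claim that, for suitable constants $c_1,C_1>0$,
\begin{align}
|K_n(m)|&\le Cn^{-5/2},&& m\le c_1n,\label{k1}\\
|K_n(m)|&\le(3/4)^m,&& m\ge C_1n,\label{k2}\\
|K_n(m)|&\le Cn^{-1/2}\big(1+(m-\psi_1n)^2/n\big)^{-1},&& m\ge0,\label{k3}
\end{align}
and that, uniformly in $m$ and $\eps$,
\begin{equation}\label{k4}
\sqrt n\,K_n(m)=\frac{E(0)}{\sqrt{2\pi\psi_2}}\exp\Big(-\frac{(m-\psi_1n)^2}{2\psi_2n}\Big)+o(1),\qquad n\to\infty .
\end{equation}

For $m\le c_1n$, the phase $\Theta:=im\theta-n\psi$ satisfies $|\Theta'|\asymp n$ and $|\Theta''|+|\Theta'''|\le Cn$. Two integrations by parts replace $E$ by $((E/\Theta')'/\Theta')'=O(n^{-2})$. There are no boundary terms, by periodicity. Since $\int|e^\Theta|\le Cn^{-1/2}$, we get (\ref{k1}).

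The integral over $|z|=1/2$ gives $|K_n(m)|\le C^{n+1}2^{-m}$, which implies (\ref{k2}).

Write the integrand as $e^{i(m-\psi_1n)\theta}g_n(\theta)$, where $g_n:=Ee^{-n(\psi-i\psi_1\theta)}$. By (\ref{phase}), $\int|g_n|\le Cn^{-1/2}$ and $\int|g_n''|\le Cn^{1/2}$. Two integrations by parts, in which the boundary terms again cancel, give (\ref{k3}). Finally, by (\ref{phase}), the difference $g_n(\theta/\sqrt n)-E(0)e^{-\psi_2\theta^2/2}$ tends to zero in $L^1(\R)$, where $g_n$ is extended by zero. This gives (\ref{k4}).

3. Let $\|\chi\|_s\le1$. By (\ref{k1}), the terms with $m\le c_1n$ contribute to $\sum|\chi_mK_n(m)|$ at most $Cn^{-5/2}\sum_{j\le C\sqrt n}j^{-s}$. This is $O(n^{-(s+1)/2})$ for $s\le4$, and $o(n^{-(s+1)/2})$ for $s<4$. By (\ref{k2}), the contribution of $m\ge C_1n$ is exponentially small. Each block that meets the remaining range has length $\asymp\sqrt n$, and the sum of $|\chi_m|$ over it is $O(n^{-s/2})$. So (i) follows from (\ref{k3}).

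4. Let $\chi=z\Pi$ and $s=b<4$. The same estimates show that for $L\ge1$ the terms with $|m-\psi_1n|>L\sqrt n$ contribute at most $(C/L+o(1))n^{-(b+1)/2}$. For fixed $L$ and large $n$, all other terms are nonnegative by (\ref{k4}). Since $m_{j+1}-m_j\asymp j$ for large $j$, there is a constant $L_0$ such that some $m_j+1$ lies within $L_0\sqrt n$ of $\psi_1n$. By (\ref{k4}), for large $n$ the corresponding term is at least $c\,n^{-(b+1)/2}$, with $c$ independent of $L$. Choosing $L\geq L_0$ large enough, we get (ii). \ep

\subsection{End of the proof}

For $\eps=0$ the function $A$ equals $A_0(\tau):=\tau(1-\tau/2)^{-\al-2}$. Let $F_0(\rho)$ be the corresponding function $F(\rho,-1/3)$. Taking $\Psi=\Phi_0=e^{-y/2}(1-y/k)$ and $z=-2/7$ in (\ref{lens}), we find
$$
F_0(\rho)=c\,(\rho-7k/18)\,e^{3\rho/7},\qquad c>0 .
$$

Now let $\eps>0$. By (\ref{T}) and the binomial series, $\eta^{-\al-1}A_0(T)=z+O(\eps)$ in $\Aa_6$. So, by Lemma \ref{l6}, $(A-A_0)(T)=\eta^{\al+1}\chi$, where
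$$
\chi=\eps z\Pi+\chi^{(1)}+\chi^{(2)},\qquad\|\chi^{(1)}\|_b\le C\eps^2,\quad\|\chi^{(2)}\|_{b+1/2}\le C\eps .
$$
We have $b+1/2\le4$, so Lemma \ref{l8} applies to all three terms. It shows that for small $\eps$ the Taylor coefficients $a_n=[\chi]_n$ of $A-A_0$ at $-1/3$ satisfy
\begin{equation}\label{an}
\begin{split}
|a_n|&\le C\eps R^{-n}(n+1)^{-(b+1)/2},\qquad n\ge0,\\
a_n&\ge c\,\eps R^{-n}n^{-(b+1)/2},\qquad n\ge n_1,
\end{split}
\end{equation}
where $n_1$ does not depend on $\eps$. By (\ref{F}),
$$
F(\rho,-1/3)=F_0(\rho)+F_1(\rho),\qquad F_1(\rho):=\sum_{n\ge0}\frac{a_n\rho^n}{(\al+1)\cdots(\al+n)} .
$$
By (\ref{an}), there is $\rho_1>7k/18$, independent of $\eps$, such that for $\rho\ge\rho_1$ the term $n=n_1$ exceeds the sum of the moduli of the preceding terms. So $F_0$ and $F_1$ are both positive on $[\rho_1,\infty)$. On $[0,\rho_1]$ the $C^1$-norm of $F_1$ is $O(\eps)$. Hence, for small $\eps$, the function $F(\cdot,-1/3)$ has exactly one zero on $[0,\infty)$, and this zero is simple. We now fix such an $\eps>0$, with $1/2<R<2$.

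We have $(\al+1)\cdots(\al+n)\asymp n!\,n^\al$ and $(b+1)/2+\al=11/4+\al/2$. Also, $\sum_{n\ge1}n^rs^n/n!\asymp s^re^s$ as $s\to\infty$, for every real $r$. So (\ref{an}), and Lemma~\ref{l8}~(i) applied to $z^N\tilde\varphi\in\Aa_{\tilde b}$, give for large $\rho$
\begin{equation}\label{far}
F(\rho,-1/3)\asymp\rho^{-11/4-\al/2}e^{\rho/R},\qquad|\tilde F(\rho,-1/3)|\le C\rho^{-11/4-\ta/2}e^{\rho/R}.
\end{equation}

For $t\ge3$, define
$$
w(\rho,t):=t^{-\al-1}e^{-\rho/t}F(\rho/t^2,-1/t),\qquad\tilde w(\rho,t):=t^{-\ta-1}e^{-\rho/t}\tilde F(\rho/t^2,-1/t).
$$
Direct differentiation shows that $w_t=D_\al w$ and $\tilde w_t=D_\ta\tilde w$. Since $\tilde A\not\equiv0$, we have $\tilde w(\cdot,3)\not\equiv0$. It remains to check (a)--(d).

(a) This follows from Lemma \ref{l7}, with $\gamma(t):=-kt^2z/\eta^2(z)$, where $z:=T^{-1}(-1/t)\in(-1,0)$.

(b) For $-1/3\le\tau\le0$, the disk of radius $1/2$ centered at $\tau$ lies in the compact subset $\{|\zeta+2/3|\le7/6\}$ of $\Omega$. Cauchy's estimates and (\ref{F}) give $|F(\rho,\tau)|\le Ce^{2\rho}$ for $\rho\ge0$, and the same for $\tilde F$. Since $1/t-2/t^2\ge1/(3t)$ for $t\ge3$, we get (b).

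(c) The function $w(|x|^2/2,t)$ is a bounded solution of the heat equation in $\R^{2\al+2}$ with integrable initial data, so its integral does not depend on $t$. By the bound for $F$ above and dominated convergence,
$$
\int_0^\infty w(\rho,t)\rho^\al d\rho=\int_0^\infty s^\al e^{-s}F(s/t,-1/t)\,ds\to\Gamma(\al+1)A(0)=0,\quad t\to\infty .
$$
The same argument applies to $\tilde w$.

(d) The statement about the zero was proved above. The estimates follow from (\ref{far}), with $\kappa:=1/3-1/(9R)>0$.

This proves Proposition \ref{p2} and completes the proof of Theorem \ref{t2}.

\end{document}
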